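# Minimal type-III seesaw and dark matter in gauged $U(1)_{\rm B-L}$ models: exact bounds and rational charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known gauged $U(1)_{\rm B-L}$ models with a pure type-III seesaw need three or four singlet scalars and leave one neutrino massless. The smallest of them also has irrational charges. We remove each of these restrictions and find the exact cost of doing so. For extensions by hyperchargeless singlets, triplets and quintuplets, we determine the least number of new Weyl fermions for any number of singlet scalars, for two or three massive neutrinos, and for real or rational charges. Every bound is attained by a model with no Goldstone boson and with a dark matter (DM) candidate protected by a remnant of the gauge symmetry. One scalar suffices, even with integer charges and three massive neutrinos. We also find the unique rational solution with only five new fermion multiplets. For a minimal rational model with three massive neutrinos, we estimate the relic density and the detection prospects analytically.

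## 1 Introduction

Neutrino masses and DM both call for fields beyond the Standard Model (SM). The type-III seesaw [1] explains the former with $SU(2)_L$ triplet fermions, which colliders can produce through their gauge interactions. When $\rm B-L$ is gauged, these triplets bring new anomalies. The fermions that cancel them can be the DM.

Two such models are known. Biswas, Borah and Nanda [2] used triplets of charges $(-1,-1,2)$, four singlet fermions with rational charges, and three singlet scalars. Mahapatra, Paul, Sahu and Shukla [3] reduced the singlet fermions to two, with the irrational charges $(\pm9+\sqrt{57})/6$ and four scalars. Irrational charges make the gauge group non-compact. This prevents unification and is believed to conflict with quantum gravity [4]. In both models only two triplets couple to the lepton doublets, so the lightest neutrino is massless at tree level. The dependence of the triplet lifetime on a nonzero lightest mass, studied in [3], therefore requires further fields.

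In this paper we go from examples to a complete solution of the minimization problem. We prove twelve sharp bounds on the fermion content and give a model for each. To our knowledge, these include the first pure type-III $\rm B-L$ models with one or two scalars, and the first with three massive neutrinos. We also show that rational charges are possible with the same numbers of fermion multiplets and scalars as in [3].

Type-III seesaws under other $U(1)$ symmetries were studied in [5,6]. Anomaly cancellation by singlet DM without right-handed neutrinos appears in [7], and the search for chiral sets with few scalars in [8]. Diophantine methods for anomalies, including elliptic curves, are developed in [9,10].

Section 2 defines the models and states the results. Section 3 treats neutrino masses, Section 4 the DM, and Section 5 the detection prospects. We conclude in Section 6. The proofs are in Appendices A–C.

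## 2 Model

We add to the SM right-handed, colourless Weyl fermions of zero hypercharge:

- $n_1$ singlets, with $\rm B-L$ charges $z_i$;
- $n_3$ triplets, with charges $x_i$;
- $n_5$ quintuplets, with charges $w_i$.

Even-dimensional multiplets would have fractional electric charges, and larger odd ones give a low $SU(2)_L$ Landau pole [11]. The number of new Weyl fermions is
$$N=n_1+3n_3+5n_5 .$$
The scalars are the SM doublet $H$ and at most $n_\Phi$ SM singlets $\Phi_q$, of charges $q>0$. The Lagrangian is renormalizable. We impose four conditions, all of which hold in [2,3] with $r=2$.

1. All gauge anomalies cancel.
2. Every new fermion has a tree-level mass before electroweak symmetry breaking.
3. No singlet fermion has charge $-1$, so the seesaw is purely of type III.
4. The tree-level neutrino mass matrix has rank at least $r$, where $r=2$ or $3$.

Triplets and quintuplets have Dynkin indices 2 and 10. The $SU(2)_L^2\times U(1)_{\rm B-L}$ and gravitational anomalies therefore cancel when
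$$\sum x_i=-5\sum w_i,\qquad \sum z_i=-3+10\sum w_i, \tag{1}$$
and the cubic anomaly cancels when
$$\sum z_i^3+3\sum x_i^3+5\sum w_i^3=-3. \tag{2}$$
The new fields do not contribute to any other anomaly.

**Result 1.** *Under conditions 1–4, the least possible $N$ is given in Table 1. Each value is attained by a model with no physical Goldstone boson and with a neutral fermion stabilized by an unbroken gauge symmetry. The only fermion content with $N=11$ is that of [3].*

**Table 1.** Minimal number $N$ of new Weyl fermions.

| Massive neutrinos | Charges | $n_\Phi=1$ | $n_\Phi=2$ | $n_\Phi\ge3$ |
|---|---|---|---|---|
| $r=2$ | real | 17 | 12 | 11 |
| $r=2$ | rational | 21 | 15 | 13 |
| $r=3$ | real | 23 | 15 | 14 |
| $r=3$ | rational | 27 | 17 | 16 |

The lower bounds are proved in Appendix C. Table 2 lists models that attain them.

**Table 2.** Optimal models. Brackets enclose two fermions that share a Dirac mass. Every other fermion has a Majorana mass. Q1 is the model of [2], and R1 has the fermions of [3] with one scalar fewer.

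| Model | $r$ | $N$ | Triplets | Singlets | Scalars $q$ |
|---|---|---|---|---|---|
| R1 | 2 | 11 | $-1,-1,2$ | $[-\frac32\pm\frac{\sqrt{57}}6]$ | $2,3,4$ |
| R2 | 2 | 12 | $-1,-1,2$ | $1,\ [-2\pm\frac1{\sqrt2}]$ | $2,4$ |
| R3 | 2 | 17 | $-1,-1,[0,2]$ | $1,\ [0,-2],\ [-1\pm\sqrt2]$ | $2$ |
| R4 | 3 | 14 | $-1,-1,-1,3$ | $[-\frac32\pm\sqrt{91/12}]$ | $2,3,6$ |
| R5 | 3 | 15 | $-1,-1,-1,3$ | $3,\ [-3\pm\sqrt{8/3}]$ | $2,6$ |
| R6 | 3 | 23 | $-1,-1,-1,1,[0,2]$ | as in R3 | $2$ |
| Q1 | 2 | 13 | $-1,-1,2$ | $[\frac75,-\frac25],\ [-\frac65,-\frac{14}5]$ | $1,2,4$ |
| Q2 | 2 | 15 | $-1,-1,2$ | three copies of $(1,\,-2)$ | $2,4$ |
| Q3 | 2 | 21 | $-1,-1,[0,2]$ | three copies of $(1,\,[0,-2])$ | $2$ |
| Q4 | 3 | 16 | $-1,-1,-1,3$ | $[\frac83,-\frac{11}3],\ [\frac53,-\frac{11}3]$ | $1,2,6$ |
| Q5 | 3 | 17 | $-1,-1,-1,3$ | $-3,\ [2,0],\ [2,-4]$ | $2,6$ |
| Q6 | 3 | 27 | $-1,-1,-1,1,[0,2]$ | as in Q3 | $2$ |

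In every row $\sum x_i=0$ and $\sum z_i=-3$. The pair $(\sum x_i^3,\sum z_i^3)$ equals $(24,-75)$ for the triplets $(-1,-1,-1,3)$, and $(6,-21)$ otherwise. Hence (1) and (2) hold. The charge of each indicated mass term is $\pm q$ for one of the listed scalars, so condition 2 holds. Condition 4 is checked in Section 3.

One may also count multiplets instead of components.

**Result 2.** *With rational charges, conditions 1 and 4 require at least five new fermion multiplets. There is exactly one solution with five:*
$$x=(-1,-1),\qquad w=\tfrac25,\qquad z=(\tfrac75,-\tfrac25). \tag{3}$$

The proof is in Appendix A. The scalars of charges $2,\frac45,\frac{14}5$ give Majorana masses to all five multiplets. A fourth scalar, of charge $\frac25$, removes the Goldstone boson. This model has five fermion multiplets and four scalars, like that of [3], but its charges are rational. The closest earlier solution is a six-multiplet set with a quartet listed in [2], which also contains the singlets $\frac75$ and $-\frac25$.

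**Scalar sector.** Choose any $\langle\Phi_q\rangle=v_q/\sqrt2\neq0$ and take
$$V=\lambda_H\Big(H^\dagger H-\frac{v^2}2\Big)^2+\sum_q\lambda_q\Big(|\Phi_q|^2-\frac{v_q^2}2\Big)^2+\sum_j\kappa_j\,|A_j-c_jB_j|^2 . \tag{4}$$
The couplings $\lambda$ and $\kappa$ are positive. The monomials $A_j$ and $B_j$ have equal charge, and $c_j=\langle A_j\rangle/\langle B_j\rangle$. We use the following pairs $(A_j,B_j)$:

- $(\Phi_2^2,\Phi_4)$ when $\Phi_4$ is present;
- $(\Phi_2^2,\Phi_2^\dagger\Phi_6)$ when $\Phi_6$ is present;
- $(\Phi_1^2,\Phi_2)$ in Q1 and Q4, $(\Phi_3^2,\Phi_2\Phi_4)$ in R1, and $(\Phi_3^2,\Phi_6)$ in R4;
- $(\Phi_{2/5}^2,\Phi_{4/5})$, $(\Phi_{4/5}^2,\Phi_{2/5}^\dagger\Phi_2)$ and $(\Phi_2\Phi_{4/5},\Phi_{14/5})$ for (3).

The potential is renormalizable and non-negative, and it vanishes at the chosen vacuum. Its first two terms give mass to all radial modes. The last gives mass to $n_\Phi-1$ independent phases. The remaining phase is absorbed by the gauge boson $Z_{\rm BL}$, whose mass is
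$$M_{Z_{\rm BL}}^2=g_{\rm BL}^2\sum_q q^2v_q^2 .$$
These properties persist when other small gauge-invariant terms are added.

## 3 Neutrino mass

Only triplets of charge $-1$ can couple to $\overline L\tilde H$. Let $I$ be the set of these triplets, $Y$ their Yukawa matrix, and $M$ the mass matrix of all triplets. Then
$$m_\nu=-\frac{v^2}{2}\,Y\,(M^{-1})_{II}\,Y^T . \tag{5}$$
In each model above, $I$ has $r$ elements, and $M$ can be chosen block diagonal between $I$ and its complement. So $m_\nu$ has rank $r$ for generic $Y$.

We take Q4 as our benchmark. Call its triplets $\Sigma_{1,2,3}$ (charge $-1$) and $\Sigma_4$ (charge 3). Call its singlets $\chi_1$ (charge $\frac83$), $\chi_2$ (charge $\frac53$) and $\xi_{1,2}$ (charge $-\frac{11}3$). In two-component notation, the allowed mass operators are
$$\Sigma_i\Sigma_j\Phi_2,\quad \Sigma_i\Sigma_4\Phi_2^\dagger,\quad \Sigma_4\Sigma_4\Phi_6^\dagger,\quad \chi_1\xi_a\Phi_1,\quad \chi_2\xi_a\Phi_2 , \tag{6}$$
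with $i,j\le3$. The first three give
$$M=\begin{pmatrix}A&b\\ b^T&c\end{pmatrix},\qquad (M^{-1})_{II}=\big(A-bb^T/c\big)^{-1}.$$
Write $A-bb^T/c=K^TK$. Following Casas and Ibarra [12], set
$$Y=\frac{i\sqrt2}{v}\,U^*\sqrt{D}\,RK,\qquad RR^T=1 .$$
Then (5) gives $m_\nu=U^*DU^\dagger$ for any mixing matrix $U$ and any masses $D={\rm diag}(m_1,m_2,m_3)$. Both orderings and any value of the lightest mass are therefore possible.

## 4 Dark matter

### 4.1 Stability

A colour-singlet operator built from SM fields has integer $\rm B-L$. That integer is odd exactly when the operator is fermionic. This gives three cases.

- If all $q$ are integers, $e^{2\pi i({\rm B-L})}$ is unbroken. The lightest fermion with non-integer charge is then stable. This covers R1–R6, Q1 and Q4.
- If all $q$ are even, $(-1)^Fe^{i\pi({\rm B-L})}$ is unbroken. This is the familiar matter parity [13]. The lightest fermion with even charge is stable, which covers Q2, Q3, Q5 and Q6.
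- In (3), $(-1)^Fe^{5\pi i({\rm B-L})}$ is unbroken. It protects the lighter of the quintuplet and the singlet of charge $-\frac25$.

In each case we may choose the lightest protected state to be a singlet. Its stability holds for operators of any dimension.

Some of the models contain further, accidentally stable particles. Q4 does not. Its four singlets form two Dirac fermions, and the heavier decays to the lighter through an off-diagonal $Z_{\rm BL}$ coupling. The lighter one, $\psi$, is protected by a $Z_3$ symmetry.

If the right-handed part of $\psi$ is $\chi_2\cos\theta+\chi_1\sin\theta$, its vector and axial charges are
$$q_V=\tfrac83+\tfrac12\sin^2\theta,\qquad q_A=-1+\tfrac12\sin^2\theta .$$

### 4.2 Relic density

The numbers in this subsection and in Section 5 are leading-order analytic estimates. Results 1 and 2 do not depend on them.

We take $\theta$ small, and the new scalars and the second Dirac fermion heavy. Write $m$ for the DM mass and $M_{Z_{\rm BL}}=(2+\epsilon)m$, with $0<\epsilon\ll1$. Annihilation is then dominated by the $Z_{\rm BL}$ resonance [14].

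For a narrow width, detailed balance gives $\langle\sigma v\rangle (n_\psi^{\rm eq})^2=n_{Z_{\rm BL}}^{\rm eq}\Gamma_\psi B$. Here $\Gamma_\psi\simeq g_{\rm BL}^2q_V^2m\sqrt\epsilon/4\pi$ is the width into $\psi\bar\psi$, and $B$ is the branching ratio into all other states. With non-relativistic densities and $x=m/T$,
$$\langle\sigma v\rangle\simeq\frac34\,\frac{(4\pi x)^{3/2}}{m^3}\,\Gamma_\psi B\,e^{-\epsilon x}.$$
Integrating from the freeze-out point $x_f$ gives
$$J\equiv\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx\simeq\frac{3\pi}{2}\,\frac{g_{\rm BL}^2q_V^2B}{m^2}\,{\rm erfc}\sqrt{\epsilon x_f},\qquad 
\Omega h^2\simeq\frac{2\times1.07\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,J}. \tag{7}$$

As an example, take $m=2.5$ TeV, $g_{\rm BL}=0.05$, $M_{\Sigma_4}=1.5$ TeV and $M_{\Sigma_{1,2,3}}\simeq3$ TeV. Then $B\simeq0.8$, $x_f\simeq27$ and $g_*\simeq107$, so
$$\Omega h^2\simeq\frac{1.6\times10^{-3}}{{\rm erfc}\sqrt{27\epsilon}} .$$
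The observed value $0.12$ is reached at $\epsilon\simeq0.11$, that is, $M_{Z_{\rm BL}}\simeq5.3$ TeV. The dependence on $\epsilon$ is steep, so corrections to (7) only shift this point slightly. Equal vevs of about 17 TeV give these masses with Yukawa couplings of order $0.2$.

## 5 Detection Prospects

### 5.1 Direct Detection

We neglect mixing between $H$ and the singlet scalars. With $\mu$ the DM–nucleon reduced mass, $Z_{\rm BL}$ exchange gives
$$\sigma^{\rm SI}=\frac{\mu^2g_{\rm BL}^4q_V^2}{\pi M_{Z_{\rm BL}}^4}\simeq6\times10^{-48}\ {\rm cm}^2$$
at the example point. This is about an order of magnitude below the LZ limit at this mass [15].

### 5.2 Indirect Detection

Present-day annihilation takes place below the resonance, with
$$\sigma v\simeq\frac{g_{\rm BL}^4q_V^2m^2}{2\pi\,(M_{Z_{\rm BL}}^2-4m^2)^2}\Big[13+27\big(1-M_{\Sigma_4}^2/m^2\big)^{3/2}\Big]\simeq2\times10^{-27}\ {\rm cm^3/s}.$$
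The terms 13 and 27 are the sums of squared charges of the SM Weyl fermions and of $\Sigma_4$. This rate lies well below the gamma-ray and CMB limits collected in [3].

### 5.3 Collider Search

The example point has a heavier and more weakly coupled $Z_{\rm BL}$ than the point $(5\ {\rm TeV},\,g_{\rm BL}=0.2)$, which [3] finds to be allowed by dilepton searches.

A Majorana triplet of charge $x$ and velocity $\beta$ couples axially to $Z_{\rm BL}$. Hence
$$\frac{\Gamma(Z_{\rm BL}\to\Sigma\Sigma)}{\Gamma(Z_{\rm BL}\to e^+e^-)+\Gamma(Z_{\rm BL}\to\mu^+\mu^-)}=\frac34\,x^2\beta^3 .$$
At equal masses and equal dilepton rate, resonant production of $\Sigma_4$ is thus $9/4$ times that of the most strongly coupled triplet of [2,3].

Setting $b=0$ restores a parity under which only $\Sigma_4$ is odd. The seesaw decays of $\Sigma_4$ therefore vanish as $|b|^2$, while $m_\nu$ stays finite. For a mixing angle $\vartheta$ between $\Sigma_4$ and $\Sigma_j$, their width is of order
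$$\frac{\vartheta^2\,m_\nu M_{\Sigma_j}M_{\Sigma_4}}{4\pi v^2}.$$
At the example point, with $\vartheta\lesssim10^{-3}$, this is smaller than the width of $\Sigma_4^\pm\to\Sigma_4^0\pi^\pm$, for which $c\tau\simeq6$ cm [11]. Disappearing tracks then occur with all three neutrinos massive, and without requiring the lightest mass to be tiny.

## 6 Conclusion

We have determined the minimal fermion content of the pure type-III seesaw with gauged $\rm B-L$, for every number of singlet scalars. The models of [2,3] have the fermion content of two of the twelve entries of Table 1. The other ten entries reduce the scalar sector to one or two fields, give mass to all three neutrinos, or both. Rational charges are also possible with only five fermion multiplets, in exactly one way.

The bounds hold for the class defined in Section 2. They need not hold with extra Higgs doublets, hypercharged fermions or loop-induced masses. Condition 3 also matters: the singlets $(2,-1,-1,-3)$ listed in [2] violate it and need only two scalars.

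We have estimated the relic density only for Q4, and have not computed gravitational-wave spectra. The one-scalar models are well suited to that calculation, because they do not need the effective-field approximation that [3] uses for its four scalars.

## Appendix A: Solutions with five multiplets

We often use the fact that two charges $a\pm s$ have cubes adding to $2a^3+6as^2$.

By (5), two triplets have charge $-1$. A solution with fewer than five multiplets can be padded with neutral singlets. So it suffices to consider three further multiplets.

If these three have the same dimension, (1) has no solution. For three singlets its first equation fails. For three triplets or three quintuplets its second equation fails. In each of the other seven cases, (1) leaves one parameter and (2) fixes it:

| Dimensions | Charges from (1) | Equation (2) |
|---|---|---|
| $3,1,1$ | $x=2,\ z=-\frac32\pm s$ | $s^2=19/12$ |
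| $3,3,1$ | $x=1\pm s,\ z=-3$ | $s^2=4/3$ |
| $5,1,1$ | $w=\frac25,\ z=\frac12\pm s$ | $s^2=81/100$ |
| $5,5,1$ | $w=\frac15\pm s,\ z=1$ | $s^2=8/25$ |
| $5,3,3$ | $w=\frac3{10},\ x=\frac14\pm s$ | $s^2=739/1200$ |
| $5,5,3$ | $w=\frac3{20}\pm s,\ x=\frac12$ | $s^2=691/1200$ |
| $5,3,1$ | $x=2-5w,\ z=10w-3$ | $(5w-1)^3=20w^3$ |

Only the third row has a rational solution, and it is (3). It contains no neutral singlet, so there is no rational solution with fewer multiplets. This proves Result 2. ∎

## Appendix B: Three singlets do not suffice

**Lemma 1.** *No rational $z_1,z_2,z_3$ satisfy $\sum z_i=-3$ together with $\sum z_i^3=-21$ or $\sum z_i^3=-75$.*

The lemma concerns cubic curves of a classical type [16], and we claim no novelty for the descent method. We give the argument in full so that no computer calculation is needed.

*Proof.* The identity
$$\Big(\sum z_i\Big)^3-\sum z_i^3=3(z_1+z_2)(z_2+z_3)(z_3+z_1)$$
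shows that the three sums $z_i+z_j$ have product $-2$ in the first case and $16$ in the second. They add to $-6$. Multiply them by $-1$ in the first case and by $-\frac12$ in the second, and clear denominators. We obtain integers with
$$u+v+w=3pk,\qquad uvw=hk^3,\qquad k\ne0, \tag{B1}$$
where $(p,h)=(2,2)$ or $(1,-2)$. Choose a solution with $|k|$ least.

*Step 1: reduction to cubes.* A prime dividing two of $u,v,w$ also divides $k$ and the third, which contradicts minimality. So, after relabelling, $u=a^3$, $v=b^3$, $w=hc^3$ and $k=abc$. Here $a,b,c$ are pairwise coprime and $a,b$ are odd.

Let $\omega=e^{2\pi i/3}$ and define
$$d=pc,\qquad T=a+b+d,\qquad \beta=a+\omega b+\omega^2d,\qquad D=p^3-h\in\{6,3\}.$$
Then (B1) becomes
$$T\beta\bar\beta=Dc^3,\qquad \beta\bar\beta=T^2-3(ab+bd+da). \tag{B2}$$

*Step 2: the prime 3.* By (B2), 3 divides both $T$ and $\beta\bar\beta$. Hence $9\mid Dc^3$, so $3\mid c$, $3\mid a+b$ and $3\nmid ab$. It follows that $\beta\bar\beta\equiv-3ab\pmod 9$. So $\beta\bar\beta$ contains exactly one factor of 3, and $27\mid T$.

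*Step 3: the other primes.* We work in $\mathbb Z[\omega]$, which has unique factorization and in which 2 is prime.

If $2\mid\beta$, then $a\equiv b\equiv d\pmod 2$, so $d$ is odd. Then $p=1$ and $Dc^3$ is odd, a contradiction.

A prime $\pi\nmid6$ that divides $\beta$ also divides $c$, and hence $a+\omega b$. If it divided $T$ or $\bar\beta$ as well, it would divide $(1-\omega)b$. That is impossible because $b$ and $c$ are coprime. So its exponent in $\beta$ is a multiple of 3. Therefore
$$\beta=(1-\omega)\,\eta\,\gamma^3,\qquad \eta\in\{1,\omega,\omega^2\},$$
with $\gamma$ coprime to 6.

Since $\beta=(1-\omega)(a-\omega d)+\omega T$, we have $\eta\gamma^3\equiv a\pmod3$. Every cube is congruent to a rational integer modulo 3, so $\eta=1$.

*Step 4: descent.* Write $\gamma=e+f\omega$ and $G=\gamma\bar\gamma=e^2-ef+f^2$. Equation (B2) reads $3TG^3=Dc^3$. As $G$ is coprime to 6, we have $c=3nG$ and $T=9Dn^3$ for an integer $n\neq0$. Moreover,
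$$3d=T+\omega\beta+\omega^2\bar\beta=T+(\omega-\omega^2)(\gamma^3-\bar\gamma^3)=T-9ef(e-f).$$
This gives $pnG+ef(e-f)=Dn^3$.

Now consider the integers $pn-e$, $pn+f$ and $pn+e-f$. Their sum is $3pn$, and their product is
$$p^3n^3-pnG-ef(e-f)=hn^3 .$$
They solve (B1) with $0<|n|<|k|$, a contradiction. ∎

## Appendix C: Proof of the lower bounds

### C.1 Constraints from the mass matrices

Let $\mathcal S$ consist of $0$ and the numbers $\pm q$. A mass term can join two multiplets of equal dimension only if their charges add to an element of $\mathcal S$.

**Lemma 2.** *Suppose multiplets with charges $c_i$ have a nonsingular mass matrix. Then there is a permutation $\sigma$ such that every half-sum $a_i=(c_i+c_{\sigma(i)})/2$ lies in $\mathcal S/2$, and $\sum a_i=\sum c_i$. If $\mathcal S=\{0,\pm q\}$ or $\{0,\pm q,\pm2q\}$, then $\sigma$ can be chosen to consist of pairs and fixed points.*

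*Proof.* Take $\sigma$ from a nonzero term of the determinant. An even cycle splits into pairs.

On an odd cycle, each charge is half an alternating sum of elements of $\mathcal S$, so it is a multiple of $q/2$. Signs cannot alternate around the cycle, so some neighbours satisfy $cc'\ge0$. Then $|c|+|c'|\le\max\mathcal S$, and one of the two, say $c$, has $2c\in\mathcal S$. Make it a fixed point and pair up the rest of the cycle. ∎

**Lemma 3.** *There is a set $J$ of $\rho\ge r$ triplets of charge $-1$ such that the remaining triplets, if any, have a nonsingular mass matrix.*

*Proof.* By (5), the symmetric matrix $(M^{-1})_{II}$ has rank $\rho\ge r$. It therefore has a nonzero principal minor of order $\rho$, on some set $J$. By Jacobi's identity, this minor equals $\det M_{J^cJ^c}/\det M$. ∎

If $n_5=0$, then (1) gives $n_1\ge1$ and $n_3\ge r+1$. If moreover $n_3=r+1$, the triplet charges are $(-1,\dots,-1,r)$, and
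$$\sum z_i=-3,\qquad \sum z_i^3=\begin{cases}-21,& r=2,\\ -75,& r=3,\end{cases}\qquad 2,\,2r\in\mathcal S. \tag{C1}$$
Here $2r\in\mathcal S$ follows from Lemma 3. If $2\notin\mathcal S$, then $M$ would have rank at most two and would be singular.

### C.2 Any number of scalars

Suppose $N\le3r+6$. If a quintuplet is present, the fields are $r$ triplets, one quintuplet and at most one singlet. Equation (1) forces $w=r/5$ and $z=2r-3$, and these violate (2).

So $n_5=0$, $n_3=r+1$ and $n_1\le3$, and (C1) applies. One singlet cannot satisfy (C1). Two singlets must be those of R1 or R4. This proves $N\ge3r+5$ for real charges, and also the uniqueness at $N=11$.

For rational charges, Lemma 1 excludes $n_1\le3$. Hence $N\ge3r+7$.

### C.3 At most two scalars

**Real charges.** At $N=3r+5$, (C1) gives $\mathcal S=\{0,\pm2,\pm2r\}$. The two singlet charges are irrational and add to $-3$, so no singlet mass term is allowed. Hence $N\ge3r+6$.

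**Rational charges, $r=2$.** There are four cases with $N\le14$. We pad with neutral singlets where convenient.

*(a) $n_5=0$, $n_3=3$, $n_1=5$.* Here $\mathcal S=\{0,\pm2,\pm4\}$. Apply Lemma 2 to the singlets. Pairs have even total charge, and fixed points have charge $0$, $1$ or $\pm2$. Since $\sum z_i=-3$, an odd number of fixed points have charge 1.

Set one of these aside, and pair the other fixed points according to the parity of their charges. We are left with two pairs $a\pm s$ and $a'\pm s'$, where $a,a'\in\{0,\pm1,\pm2\}$ and $a+a'=-2$. Their cubes add to $-22$. For $(a,a')=(-1,-1)$ this means $s^2+s'^2=3$. For $(a,a')=(-2,0)$ it means $s^2=\frac12$. Neither equation has a rational solution.

*(b) $n_5=0$, $n_3=4$, $n_1=2$.* Write $x=(-1,-1,1\pm t)$ and $z=-\frac32\pm s$. Then (2) gives $2t^2-s^2=\frac5{12}$. Since 2 is not a square modulo 3, the exponent of 3 on the left is even. On the right it is odd.

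*(c) $n_5=1$, $n_3=3$, $n_1=0$.* This has four multiplets and is excluded by Result 2.

*(d) $n_5=1$, $n_3=2$, $n_1=3$.* Now $w=\frac25$, so $\mathcal S=\{0,\pm2,\pm\frac45\}$. The singlets satisfy $\sum z_i=1$ and $\sum z_i^3=\frac{67}{25}$. Their three half-sums lie in $\{0,\pm1,\pm\frac25\}$ and add to 1, so some $a_i=1$.

If $\sigma(i)=i$, then $z_i=1$ and the other two charges are opposite. This gives $\sum z_i^3=1$, which is false. Otherwise $z_i+z_{\sigma(i)}=2$, and the third singlet has charge $-1$. This violates condition 3.

Hence $N\ge15$.

**Rational charges, $r=3$.** By C.2 we need only exclude $N=16$.

*(a) $(n_5,n_3,n_1)=(0,4,4)$.* By (C1), the four singlet half-sums lie in $\{0,\pm1,\pm3\}$ and add to $-3$. They cannot all be odd, so one vanishes. There is then a neutral singlet or a pair with opposite charges. Removing it contradicts Lemma 1.

*(b) $(0,5,1)$.* Here $z=-3$ and $x=(-1,-1,-1,\frac32\pm t)$. Equation (2) gives $t^2=\frac{17}{36}$, so $t$ is irrational.

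*(c) $(1,3,2)$.* Here $w=\frac35$ and $z=\frac32\pm s$. Equation (2) gives $9s^2=-\frac{183}{100}$, which is impossible.

Hence $N\ge17$.

### C.4 One scalar

We show that $N\ge6r+5$ for real charges and $N\ge6r+9$ for rational charges. Assume throughout that $N\le6r+8$.

The matrix $P={\rm diag}(e^{2\pi ix_i/q})$ satisfies $PMP=M$, and hence $PM^{-1}P=M^{-1}$. Since $(M^{-1})_{II}\neq0$, we must have $q=2/k$ for a positive integer $k$. All half-sums then lie in $\{0,\pm1/k\}$.

Let $\nu_d$ be $k$ times the total charge of the multiplets of dimension $d$. By Lemma 2, $\nu_d$ is an integer with $|\nu_d|\le n_d$. Equation (1), together with Lemma 2 applied to the complement of $J$, gives
$$\nu_3=-5\nu_5,\qquad \nu_1=10\nu_5-3k,\qquad n_3\ge\rho+|\nu_3+\rho k| . \tag{C2}$$

*Step 1: $\nu_5=0$.* If $|\nu_5|\ge2$, then $N\ge40$. If $\nu_5=-1$, then $N\ge33$. Both exceed $6r+8$.

If $\nu_5=1$, then $n_3\ge5$ and $n_1\ge|10-3k|\ge1$. So $N\ge21$, which is already a contradiction for $r=2$. For $r=3$ we find $N\ge27$ in each case:

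- For $k=1$, $n_1\ge7$.
- For $k=2$, $n_1\ge4$ and $n_3\ge6$. Indeed, if $n_3=5$, all five triplet half-sums equal $-\frac12$. The three triplets of charge $-1$ would then need three distinct neutral partners.
- For $k\ge3$, (C2) gives $n_3\ge7$.

*Step 2: $k=1$.* Now (C2) gives $n_3\ge\rho(1+k)$ and $n_1\ge3k$. If $k\ge2$, then $N\ge9r+6>6r+8$. So $k=1$ and $n_3\ge2\rho\ge2r$.

*Step 3: the singlets.* Split the singlets into pairs and fixed points. By condition 3, the half-sum $-1$ occurs only in pairs. If there are $\ell$ such pairs, then exactly $2\ell-3$ singlets have half-sum $+1$. So $\ell\ge2$ and $n_1\ge4\ell-3\ge5$. This proves $N\ge6r+5$.

The assumption $N\le6r+8$ now forces $\ell=2$, $n_5=0$ and $n_3\le2r+1$. Singlets with half-sum zero contribute to neither (1) nor (2). The others have charges $1$, $-1\pm s$ and $-1\pm s'$. By condition 3, $s$ and $s'$ are nonzero. Thus
$$\sum z_i^3=-3-6(s^2+s'^2).$$

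*Step 4: the triplets.* From $2\rho\le n_3\le2r+1$ we get $\rho=r$. The complement of $J$ then has total charge $r$ and at most $r+1$ members. It therefore consists of $r$ triplets with half-sum 1 and possibly one neutral triplet.

Since $r\le3$, it contains at most one pair $1\pm t$; we set $t=0$ if there is none. Hence $\sum x_i^3=6t^2$, and (2) becomes
$$s^2+s'^2=3t^2 .$$
Reduction modulo 3 shows that the only rational solution is $s=s'=t=0$. This contradicts $s\ne0$, so rational charges require $N\ge6r+9$.

Together with Table 2, the potential (4) and Section 4.1, this proves Result 1. ∎
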